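\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\inv{^{-1}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\I{\mathcal{I}}
\def\calR{\mathcal{R}}
\def\St{\mathrm{St}}
\def\GL{\mathrm{GL}}
\def\x{\mathsf{x}}
\def\y{\mathsf{y}}
\def\z{\mathsf{z}}
\def\eps{\varepsilon}

\title{Subgroup membership can be undecidable on almost every input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hyperbolic group with a finitely generated subgroup whose membership problem is absolutely undecidable: for every finite generating set, a partial algorithm that makes no mistakes can answer only on a set of words of asymptotic density zero. The proof rests on a generic property of words in a finitely presented group of affine maps. For at least one valuation in a continuous family, a prescribed factor dominates the rest of the word.

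At the other extreme, we show that the uniform membership problem in a free group of fixed rank can be solved in linear time in the worst case.
\end{abstract}

%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \emph{membership problem} for a finitely generated subgroup $H$ of a finitely generated group $G$ asks whether a given word in the generators of $G$ represents an element of $H$. It contains Dehn's word problem as the case $H=1$. It has long been known to be decidable in free groups (see \cite{Stallings}), but it can be undecidable in groups that are otherwise well behaved, such as direct products of two free groups (Mihailova \cite{Mihailova}) and small cancellation groups (Rips \cite{Rips}).

Undecidability is a statement about the worst inputs, and these may be rare. Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS1} therefore considered \emph{partial algorithms}, which may fail to answer but never give a wrong answer. A set of words is \emph{generic} (resp., \emph{negligible}) if its proportion among the words of length $n$ tends to 1 (resp., to 0). A problem is \emph{generically decidable} if some partial algorithm answers on a generic set. At the opposite end, it is \emph{absolutely undecidable} \cite{MR} if every partial algorithm answers on a negligible set only.

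In many settings, typical instances of the membership problem are easy. The problem is generically decidable as soon as $H$ lies in a subgroup of infinite index with decidable membership problem, and this covers the standard examples of Mihailova \cite[Theorem B and Example 4.9]{KMSS1}. Bounds on the average case complexity are derived in \cite{KMSS2}. Gilman, Miasnikov and Osin \cite{GMO} solved the problem in cubic time for random subgroups of hyperbolic groups. Roy, Ventura and Weil \cite{RVW} showed that, for random subgroups of free groups, the expected time is far below the size of the input. These results raise the question whether, in a finitely presented group, a substantial part of the inputs is always accessible.

The closest negative results concern the word problem. Myasnikov and Rybalov \cite{MR} constructed finitely presented \emph{semigroups} in which it is not generically decidable. In finitely presented amenable groups with undecidable word problem, the failure rate of a partial algorithm cannot be exponentially small \cite{GMO}, but it may still tend to 0. Myasnikov and Osin \cite{MO} constructed \emph{recursively presented} groups in which equality is decidable only on negligible sets, and they asked for a finitely presented example \cite[Problem 1.5]{MO}. Higman's embedding theorem \cite{Higman} does not provide one. It adds generators, and a random word in the new generators need not involve the original difficulty at all.

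Our main result answers the corresponding question for the membership problem. \emph{There is a hyperbolic group with a finitely generated subgroup whose membership problem is absolutely undecidable, with respect to every finite generating set} (Theorem~\ref{thm: main} and Corollary~\ref{cor: hyperbolic}). The ambient group has a finite $C'(1/6)$ presentation, so its word problem is solved in linear time. Yet no partial algorithm decides membership for, say, one word in a million at infinitely many lengths. We know of no earlier example of an absolutely undecidable membership problem in a finitely presented group. We prove nothing new about the word problem itself.

The outline of the proof is that of Post's simple sets \cite{Post}, which were adapted to groups in \cite{MO}: from each large computably enumerable set we select one word and put it in $H$. The difficulty is to keep $H$ proper and finitely generated. We work in a fixed group of affine maps of a free module, where putting a word in $H$ amounts to imposing four linear relations. The module carries valuations $\nu_\theta$, indexed by a real parameter. The relations are harmless if, for some $\theta$, their dominant terms come from a single designated factor of the word, which we call a \emph{marker}. For a fixed $\theta$ this is unlikely. The key observation is that almost every word has a dominant marker for \emph{some} $\theta$, because the convex hull of a planar random walk has many vertices. A finite injury argument (see \cite{Soare}) keeps the successive choices of $\theta$ compatible, and a machine written in the generators of $H$ ensures finite generation.

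Several of the tools are borrowed. Valuations on modules over abelian groups are used as in the work of Bieri and Strebel \cite{BS}. Counting words by inserting a fixed factor goes back to Kesten's pattern theorem \cite{Kesten}. The machine is a module analogue of the one in Higman's theorem. Finite presentability comes from a theorem of Krsti\'c and McCool \cite{KM}, and hyperbolicity from the construction of Rips \cite{Rips}.

We also settle the worst case for free groups. The best bound we know of for computing the Stallings graph of a subgroup with generators of total length $N$ is Touikan's $\O(N\log^*N)$ \cite{Touikan}, which is also the point of comparison in \cite{RVW}. We show that a suitable order of the folds gives $\O(N)$ in fixed rank.

Section~\ref{sec: prelim} introduces the group and the valuations. Section~\ref{sec: markers} establishes the generic property of words, and Section~\ref{sec: fg} deals with finite generation. The main result is proved in Section~\ref{sec: mp}. Section~\ref{sec: free}, on free groups, is independent of the others. A computation with group presentations is deferred to the Appendix.

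%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec: prelim}

\subsection{Words and densities}

A \emph{generating family} of a group is a finite alphabet $S$ with a map to the group, not necessarily injective, whose image generates it. Words over $S$ use the $d=2|S|$ letters of $\tilde S=S\cup S\inv$. We often write a word for the element it represents.

Two conventions are in use for densities: one counts either all words or only reduced words. We let $\W_n$ be the set of words of length $n$ in either sense, and all our statements hold for both. A set $W$ is negligible if $|W\cap\W_n|/|\W_n|$ tends to 0. We abbreviate \emph{computably enumerable} to \emph{c.e.}

\subsection{A finitely presented group of affine maps}

Let $\Sigma=\{0,1\}^*\times\{0,1\}^*$, with componentwise concatenation, and let $\eps$ be the empty word. Let $s,t$ be central variables, let $\Lambda=\F[s^{\pm1},t^{\pm1}]$, and consider the monoid algebras
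$$R_0=\F[s,t][\Sigma]\quad\subset\quad R=\Lambda[\Sigma].$$
The ring $R_0$ is finitely presented. It is generated by $s$, $t$ and the four generators of $\Sigma$, subject to $2=0$ and to finitely many commutations.

Let $\Phi_0=\x R_0\oplus\z R_0$ and $\Phi=\x R\oplus \z R$ be the free right modules with basis $\{\x,\z\}$. A \emph{monomial} is an element $\y(\alpha,\beta)$ with $\y\in\{\x,\z\}$ and $(\alpha,\beta)\in\Sigma$. The monomials form a basis of $\Phi$ over $\Lambda$. The \emph{cone} of a monomial $\mu$ is the set $\mu\Sigma$.

The Steinberg group $\St_4(R_0)$ has generators $e_{ij}(r)$, for $1\le i\ne j\le 4$ and $r\in R_0$. Its relations say that $e_{ij}(r)$ is additive in $r$, that $e_{ij}(r)$ and $e_{hl}(r')$ commute if $j\ne h$ and $i\ne l$, and that
\begin{equation}\label{eq: steinberg}
e_{ij}(r)\,e_{jl}(r')=e_{jl}(r')\,e_{ij}(r)\,e_{il}(rr')\qquad(i,j,l\text{ distinct}).
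\end{equation}
Krsti\'c and McCool \cite[Theorem 3]{KM} proved that $\St_n$ of a finitely presented ring is finitely presented for $n\ge4$.

Let $K=\St_4(R_0)\times\Z^2$. The morphism $\pi\colon K\to\GL_4(R)$ sends $e_{ij}(r)$ to the corresponding elementary matrix, and $(a,b)\in\Z^2$ to the scalar $s^at^b$. Thus $K$ acts on the right on the space $\Phi^4$ of row vectors, and we let
$$G=\Phi^4\rtimes K.$$
An element $g\in G$ acts on $\Phi^4$ as an affine map $m\mapsto m\pi(g)+v(g)$, and
\begin{equation}\label{eq: cocycle}
v(gh)=v(g)\pi(h)+v(h).
\end{equation}
Let $\lambda\colon G\to\Z^2$ be the natural epimorphism. Note that $\pi(g)$ determines $\lambda(g)$, since $s^at^b$ is a unit of $R_0$ only if $a=b=0$.

\begin{proposition}\label{prop: fp}
The group $G$ is finitely presented.
\end{proposition}

\begin{proof}
The group $\Phi_0^4\rtimes\St_4(R_0)$ is finitely presented, by Fact~\ref{fact: fp} in the Appendix. Multiplication by $s$ on $\Phi_0^4$, with the identity on $\St_4(R_0)$, is an injective endomorphism of this group. The associated ascending HNN extension is $\Phi_0[s\inv]^4\rtimes(\St_4(R_0)\times\Z)$, which is therefore finitely presented. Repeating this with $t$ yields $G$.
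\end{proof}

Let $\bar G$ be the quotient of $G$ consisting of the affine maps above. The functions $\pi$, $v$ and $\lambda$ are defined on $\bar G$, and they can be computed from a word. In particular, equality in $\bar G$ is decidable. It follows that one can effectively list the generating families of $\bar G$: a family is listed once each of the standard generators has been expressed in it.

\begin{lemma}\label{lm: ends}
Let $S$ be a generating family of $\bar G$, let $g\ne1$ be in $\bar G$, and let $a,b\in\tilde S$. Then $g$ is represented by a reduced word that starts with $a$ and ends with $b$.
\end{lemma}

\begin{proof}
As $\bar G$ has torsion and is not cyclic, some non-empty cyclically reduced word $\rho$ represents 1, and $d\ge4$. For each letter $c$, there is a letter $c'$ such that $\rho_c=cc'\rho\,c'^{-1}c\inv$ is reduced, since at most three letters are excluded. Take a reduced word for $g$. If it does not start with $a$, put $\rho_a$ in front of it. If it does not end with $b$, append $\rho_{b\inv}$. No cancellation occurs.
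\end{proof}

\subsection{Valuations}

For a real number $\theta\in(1,2)$, let $\ell_\theta(a,b)=a+\theta b$. If $\varphi\in\Phi$, we let $\nu_\theta(\varphi)$ be the least value of $\ell_\theta(a,b)$ over the terms $s^at^b\mu$ of $\varphi$, with $\nu_\theta(0)=+\infty$. For a vector in $\Phi^4$ we take the minimum over its entries.

The same formula defines a valuation on $\Lambda$, and hence on the field $\F(s,t)$. We let $\K_\theta$ be the completion of this field.

Multiplication by an element of $R_0$ does not decrease $\nu_\theta$. An elementary matrix and its inverse both have their entries in $R_0$, so they preserve $\nu_\theta$. Therefore
\begin{equation}\label{eq: valuation}
\nu_\theta(m\pi(g))=\nu_\theta(m)+\ell_\theta(\lambda(g))\qquad(m\in\Phi^4,\ g\in \bar G).
\end{equation}

%%%%%%%%%%%%%%%%%%
\section{Dominant markers: a generic property of words}\label{sec: markers}

For $k\ge1$ and $1\le i\le4$, let $\tau_{k,i}=\x(1^k01^i0,\eps)$. These monomials have pairwise disjoint cones. Let $\tau_k=(\tau_{k,1},\dots,\tau_{k,4})\in\Phi^4$.

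Throughout this section, we fix $k$ and a generating family $S$ of $\bar G$. Compute an integer $C\ge0$ such that $\nu_\theta(v(a))\ge-C$ for all $a\in\tilde S$ and all $\theta\in(1,2)$. For each pair of letters $a,b$, Lemma~\ref{lm: ends} gives a reduced word $u$, starting with $a$ and ending with $b$, such that
$$\pi(u)=1\quad\text{and}\quad v(u)=s^{-C-1}\tau_k.$$
We find one such word for each pair by exhaustive search, and we call these words the \emph{markers}. At any position of a reduced word, some marker can be inserted so that the word remains reduced. Let $L$ be the maximum length of a marker, and let $\kappa=L^2d^L$.

For a word $w$, let $\Theta_k(w)$ be the set of all $\theta\in(1,2)$ such that, for some suffix $w_2$ of $w$,
\begin{equation}\label{eq: admissible}
\nu_\theta\bigl(s^{C+1}v(w)\pi(w_2)\inv-\tau_k\bigr)>0.
\end{equation}
For a given $w_2$, this is a finite conjunction of inequalities $a+\theta b>0$ with integer coefficients. So $\Theta_k(w)$ is a finite union of open intervals with rational endpoints, and it can be computed.

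A position $j$ ($0\le j\le n$) in a word $a_1\cdots a_n$ is \emph{$\theta$-extremal} if it minimizes $\ell_\theta(\lambda(a_{j+1}\cdots a_n))$. We say that $w$ has a \emph{$\theta$-dominant marker} if $w=w_1uw_2$, where $u$ is a marker and the position between $w_1$ and $w_2$ is $\theta$-extremal in the word $w_1w_2$.

\begin{lemma}\label{lm: dominant}
If $w$ has a $\theta$-dominant marker, then $\theta\in\Theta_k(w)$.
\end{lemma}

\begin{proof}
Write $w_1w_2=a_1\cdots a_n$. By \eqref{eq: cocycle}, $v(w_1w_2)=\sum_j v(a_j)\pi(a_{j+1}\cdots a_n)$. By \eqref{eq: valuation} and extremality, it follows that $\nu_\theta(v(w_1w_2))\ge-C+\ell_\theta(\lambda(w_2))$. Moreover $v(w)=v(w_1w_2)+s^{-C-1}\tau_k\pi(w_2)$. So the vector in \eqref{eq: admissible} is $s^{C+1}v(w_1w_2)\pi(w_2)\inv$, whose valuation is at least 1.
\end{proof}

Distinct values of $\theta$ usually have distinct extremal positions.

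\begin{lemma}\label{lm: corner}
Let $\theta\ne\theta'$. The set of words with a position that is both $\theta$-extremal and $\theta'$-extremal is negligible.
\end{lemma}

\begin{proof}
Let $a_1\cdots a_n$ be uniform in $\W_n$, and let $X_i=\lambda(a_i)$. A position $j$ is $\theta$-extremal if and only if it maximizes $\ell_\theta(X_1+\dots+X_j)$. The $X_i$ are centered, and their covariance matrix $V$ is positive definite because $\lambda(S)$ generates $\Z^2$.

If we count all words, the $X_i$ are independent. If we count reduced words, the $a_i$ form a stationary, irreducible and aperiodic finite Markov chain, and the expectation of $X_{i+1}$ given $a_i$ is $X_i/(d-1)$. In both cases the invariance principle applies \cite{Billingsley}. The interpolated and rescaled walk converges in law, in $C([0,1],\mathbb{R}^2)$, to a Brownian motion, with covariance $V$ in the first case and $\frac d{d-2}V$ in the second.

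The set of continuous paths on which $\ell_\theta$ and $\ell_{\theta'}$ reach their maxima at a common time is closed. The convex hull of such a path has a boundary point with two distinct supporting lines. But the convex hull of planar Brownian motion on $[0,1]$ almost surely has a $C^1$ boundary \cite{CHM}. So this closed set has probability 0 in the limit, and the portmanteau theorem gives the result.
\end{proof}

We can now prove the generic property. It is important that the error term does not depend on the points $\theta_i$.

\begin{proposition}\label{prop: generic}
Let $J_1,\dots,J_m$ be subintervals of $(1,2)$ with pairwise disjoint closures. There is a sequence $\eta_n\to0$ such that, for every $n\ge1$ and every choice of $\theta_i\in J_i$, the proportion of $w\in\W_n$ such that $\Theta_k(w)$ contains none of the $\theta_i$ is at most $\kappa/m+\eta_n$.
\end{proposition}

\begin{proof}
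Number the intervals from left to right. Extremality is defined by inequalities that are affine in $\theta$. So a position which is extremal for $\theta_i$ and $\theta_{i'}$, with $i<i'$, is also extremal for the two distinct values $\sup J_i$ and $\inf J_{i+1}$. Let $\eta_n$ be the proportion of words in $\W_n$ that have such a position for some $i<m$. This does not depend on the $\theta_i$, and it tends to 0 by Lemma~\ref{lm: corner}. In each of the other words, at least $m$ positions are extremal for some $\theta_i$.

Let $B$ be the set of these other words which have no $\theta_i$-dominant marker, for any $i$. By Lemma~\ref{lm: dominant}, it suffices to show that $m|B|\le\kappa|\W_n|$.

For each $w\in B$, and each position of $w$ which is extremal for some $\theta_i$, insert a marker at that position, keeping the word reduced if $w$ is. This defines a map from a set of at least $m|B|$ pairs (word, position) to the set of words of length between $n+1$ and $n+L$. The latter has at most $Ld^L|\W_n|$ elements. We show that the map is at most $L$-to-one.

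A preimage of a word $w'$ is specified by the occurrence in $w'$ of the inserted marker, whose length is $|w'|-n\le L$. Suppose that two preimages correspond to disjoint occurrences $O$ and $\tilde O$. Let $w$ and $\tilde w$ be the words of $B$ obtained by deleting $O$ and $\tilde O$ respectively, and say that $O$ was inserted at a $\theta_i$-extremal position of $w$.

Then $\tilde O$ is still a factor of $w$, and $\lambda$ vanishes on it. Deleting it from $w$ removes some of the values taken by $\lambda$ on suffixes, and leaves the others unchanged. So the position of $O$ remains $\theta_i$-extremal after this deletion. This says that $O$ is a $\theta_i$-dominant marker of $\tilde w$, contradicting $\tilde w\in B$.

Thus the occurrences in question overlap pairwise. Since they have the same length, at most $L$, there are at most $L$ of them.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{From enumerable to finitely generated submodules}\label{sec: fg}

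A \emph{rewriting system} $\calR$ is a finite set of rules $\mu\to\rho(\mu)$, where the left sides $\mu$ are monomials other than $\x$, with pairwise disjoint cones, and $\rho(\mu)\in\Phi$. We let $\langle\calR\rangle$ be the submodule generated by the elements $\mu-\rho(\mu)$. A monomial is \emph{irreducible} if it is not in the cone of a left side.

\begin{lemma}\label{lm: contraction}
Let $\calR$ be a rewriting system such that $\nu_\theta(\rho(\mu))>0$ for every rule. There is a $\Lambda$-linear map $\xi\colon\Phi\to\K_\theta$ with the following properties: $\xi(\x)=1$; $\xi$ vanishes on $\langle\calR\rangle$ and on all irreducible monomials other than $\x$; and the values of $\xi$ on monomials have non-negative valuation.
\end{lemma}

\begin{proof}
Consider the functions from the set of monomials to the valuation ring of $\K_\theta$, each extended $\Lambda$-linearly to $\Phi$. They form a complete metric space for the uniform distance. For such a function $\xi$, define $\Psi\xi$ by
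$$\Psi\xi(\x)=1,\qquad \Psi\xi(\mu\sigma)=\xi(\rho(\mu)\sigma)\quad\text{for each left side $\mu$ and each $\sigma\in\Sigma$},$$
and let $\Psi\xi$ vanish on the remaining monomials. This is well defined, because the cones are disjoint and $\Sigma$ is cancellative.

There are finitely many rules, so the numbers $\nu_\theta(\rho(\mu)\sigma)=\nu_\theta(\rho(\mu))$ have a positive lower bound. Hence $\Psi$ is a strict contraction. Its fixed point vanishes on the elements $(\mu-\rho(\mu))\sigma$, which span $\langle\calR\rangle$ over $\Lambda$, and it has the other properties by construction.
\end{proof}

Next we produce a given sequence of elements of $\Phi$ by means of a rewriting system. The two components of $\Sigma$ serve as two stacks, with their tops on the left.

\begin{lemma}\label{lm: machine}
Let $i\mapsto f_i$ be a partial computable function from $\mathbb{N}$ to $\Phi$. There exist a monomial $\mu_0$ and a rewriting system $\calR$, with left sides in $\z\Sigma$ and right sides in $s\Phi_0$, such that the following holds modulo $\langle\calR\rangle$.
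\begin{enumerate}
\item[(i)] If $f_i$ is defined, then $f_i\equiv c\,\mu_0\sigma$ for some $c\in\Lambda$ and $\sigma\in\Sigma$.
\item[(ii)] For every $\sigma\in\Sigma$, one of these cases occurs:
\begin{enumerate}
\item[(a)] $\mu_0\sigma\equiv c\,f_i\sigma'$ for some $i$, some $c\in\Lambda$ and some $\sigma'\in\Sigma$;
\item[(b)] $\mu_0\sigma\equiv s^j\mu$ for some $j\ge0$ and some irreducible monomial $\mu\in\z\Sigma$;
\item[(c)] for every $j\ge0$, there is a monomial $\mu$ such that $\mu_0\sigma\equiv s^j\mu$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use tape symbols $\hat0,\hat1,\hat\x,\hat\z,\hat s,\hat t$ and two brackets, and we write $\hat\alpha$ for the image of a binary word $\alpha$ under $0\mapsto\hat0$, $1\mapsto\hat1$. Let $f\in\Phi$, and let $M$ be a computably chosen integer, large enough for all the exponents below to be non-negative. The \emph{list} of $f$ is the concatenation, over the terms $s^at^b\y(\alpha,\beta)$ of $f$, of the \emph{items}
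$$[\ \ \hat s^{\,a+M-|\beta|}\ \ \hat t^{\,b+M}\ \ \hat\alpha^{\rm rev}\ \ \hat\y\ \ \hat\beta\ \ ],$$
where ${\rm rev}$ denotes reversal.

Take a deterministic Turing machine whose tape has end markers $\vdash$ and $\dashv$, which are never overwritten or crossed. An instruction rewrites the scanned symbol and moves right or left, or it inserts a blank $\square$ in front of $\dashv$. The machine starts on $\vdash$ in state $q_0$. It first runs right over tally symbols until it meets $\dashv$, and it has no instruction if it meets anything else. Having read $i$ tallies, it computes $f_i$. If this computation succeeds, and only then, it enters a state $p_0$, which has no instructions. At that point it scans $\vdash$, and the tape holds the list of $f_i$ followed by blanks.

Add four new states $p_1,\dots,p_4$, and identify all the states and tape symbols with distinct binary words of one common length. In the rules below, \emph{every right side is to be multiplied by $s$}. The instructions of the machine give rules of the forms
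$$\z(q,c)\to\z(q'c',\eps),\qquad \z(qc'',c)\to\z(q',c''c'),\qquad \z(q,\dashv)\to\z(q',\square\!\dashv),$$
for right moves, left moves (one rule for each tape symbol $c''$) and insertions. We add the following rules, where $\gamma\in\{0,1\}$, $\y\in\{\x,\z\}$, and $c$ ranges over the tape symbols:
$$\begin{array}{ll}
\z(p_0,[\,)\to\z(p_0,\eps)+\z(p_1,\eps), & \z(p_0,\dashv)\to0,\\[2pt]
\z(p_0,c)\to\z(p_0,\eps)\ \text{ for all other }c, & \\[2pt]
\z(p_1,\hat s)\to s\,\z(p_1,\eps), & \z(p_1,\hat t\,)\to t\,\z(p_1,\eps),\\[2pt]
\z(p_1,\hat\gamma)\to\z(p_1\gamma,\eps), & \z(p_1,\hat\y)\to\z(p_2\hat\y,\eps),\\[2pt]
\z(p_2,\hat\gamma)\to\z(p_2\hat\gamma,\eps), & \z(p_2,]\,)\to\z(p_3,\eps),\\[2pt]
\z(p_3,c)\to\z(p_3,\eps)\ \text{ for }c\ne{\dashv}, & \z(p_3,\dashv)\to\z(p_4,\eps),\\[2pt]
\z(p_4\hat\gamma,\eps)\to\z(p_4,\gamma), & \z(p_4\hat\y,\eps)\to\y.
\end{array}$$
Any two left sides differ in their state, in the first symbol of the second stack, or in the symbol following the state. So their cones are disjoint. Let $\mu_0=\z(q_0,\vdash)$.

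Let $\sigma=(\sigma_1,\sigma_2)$, and apply the rules to $\mu_0\sigma$. As long as $p_0$ is not reached, each step turns a monomial of $\z\Sigma$ into $s$ times another one. If $p_0$ is never reached, we are in Case (b) or (c).

Otherwise $\sigma_2$ consists of $i$ tallies, the symbol $\dashv$ and a binary word $\sigma_2'$, and $f_i$ is defined. We then arrive at a power of $s$ times $\z(p_0\sigma_1,T\sigma_2')$, where $T$ is the final content of the tape, say with $h$ symbols. State $p_0$ erases $T$, starts one branch at each item, and itself ends in 0.

Follow the branch of the item of a term $s^at^b\y(\alpha,\beta)$. State $p_1$ multiplies by $s^{a+M-|\beta|}t^{b+M}$ and pushes $\alpha$ onto $\sigma_1$. State $p_2$ stores $\hat\beta$ on the first stack, and $p_3$ erases the rest of $T$. State $p_4$ pushes $\beta$ onto $\sigma_2'$ and replaces $\z$ by $\y$. Counted from $\z(p_0\sigma_1,T\sigma_2')$, this takes $h+|\beta|+1$ steps, each of which contributes a factor $s$. So the branch ends with
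$$s^{M+h+1}t^M\cdot s^at^b\,\y(\alpha\sigma_1,\beta\sigma_2').$$
Summing over the items gives $\mu_0\sigma\equiv c\,f_i\cdot(\sigma_1,\sigma_2')$, where $c$ is a unit of $\Lambda$. This is Case (a). Taking $\sigma_1=\sigma_2'=\eps$ proves (i).
\end{proof}

\begin{proposition}\label{prop: fg}
Let $E$ be a set of positive integers, and let $v_k\in\Phi^4$ ($k\in E$) be such that the set of pairs $(k,v_k)$ is c.e. Suppose that, for every finite subset $E_0$ of $E$, there exist $\theta\in(1,2)$ and matrices $g_k\in\GL_4(R)$ such that
$$\nu_\theta(v_kg_k-\tau_k)>0\qquad\text{for all }k\in E_0.$$
Then the entries of all the $v_k$ lie in a finitely generated proper submodule $N$ of $\Phi$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm: machine} to an enumeration $(f_i)$ of these entries, and let $N=\langle\calR\rangle+\mu_0R$. This submodule is finitely generated, and it contains each $f_i$ by (i).

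Suppose that $\x\in N$. Modulo $\langle\calR\rangle$, $\x$ is then a $\Lambda$-linear combination of finitely many monomials $\mu_0\sigma$. Choose a finite set $E_0\subseteq E$ such that the $f_i$ arising from those in Case (a) are entries of vectors $v_k$ with $k\in E_0$. Let $\theta$ and the $g_k$ be given by the hypothesis. For $k\in E_0$ and $1\le i\le4$, add to $\calR$ the rule
$$\tau_{k,i}\to\tau_{k,i}-(v_kg_k)_i.$$
The new left sides have pairwise disjoint cones, contained in $\x\Sigma$, so we obtain a rewriting system. All its right sides have positive valuation. Let $\xi$ be the map that Lemma~\ref{lm: contraction} associates with it.

The map $\xi$ vanishes on $\langle\calR\rangle$. For $k\in E_0$, it also vanishes on the submodule generated by the entries of $v_kg_k$, which contains the entries of $v_k$ since $g_k$ is invertible.

Now consider one of our monomials $\mu_0\sigma$. In Case (a), $\xi(\mu_0\sigma)=0$ by the choice of $E_0$. In Case (b), $\xi(\mu_0\sigma)=0$ because $\mu$ is irreducible in the enlarged system too. In Case (c), $\xi(\mu_0\sigma)$ has valuation at least $j$ for every $j$, so it is 0 again. Therefore $\xi(\x)=0$, a contradiction.
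\end{proof}

%%%%%%%%%%%%%%%%%%
\section{The membership problem}\label{sec: mp}

Fix an effective list $(S_k,W_k)_{k\ge1}$ of all the pairs consisting of a generating family of $\bar G$ and a c.e.\ set of words over that family, in which each pair appears infinitely often. Let $\kappa_k$ and $\Theta_k$ be defined as in Section~\ref{sec: markers}, for $k$ and $S_k$.

We want to select a word $w_k$ from each set $W_k$ that is large enough, in such a way that any finitely many of the sets $\Theta_k(w_k)$ have a common point. Each selection shrinks the set $\Omega$ of values of $\theta$ that remain available. To apply Proposition~\ref{prop: generic}, the index $k$ needs many well separated points of $\Omega$ at the unpredictable time when its words appear. It therefore reserves a finite family $\I_k$ of intervals, which larger indices must respect. All intervals below are open and non-empty, with rational endpoints.

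\paragraph{Algorithm $\mathcal{E}$}
Initially $\Omega=(1,2)$ and $\I_0=\{(1,2)\}$, the families $\I_k$ with $k\ge1$ are undefined, and no index is \emph{served}. For $j=1,2,\dots$, perform the following \emph{stage $j$}.
\begin{enumerate}
\item[(1)] For $k=1,\dots,j$ in turn, if $\I_k$ is undefined, define it as follows. For each $I\in\I_{k-1}$, choose $m_k=k\,\kappa_k\,|\I_{k-1}|$ subintervals of $I\cap\Omega$ with pairwise disjoint closures. Let $\I_k$ consist of all these subintervals.
\item[(2)] Look for the least unserved index $k\le j$ for which some word $w$, enumerated in $W_k$ within $j$ steps, has the property that
\begin{equation}\label{eq: eligible}
I\cap\Omega\cap\Theta_k(w)\ne\emptyset\qquad\text{for every }I\in\I_{k-1}.
\end{equation}
If there is one, declare $k$ served, let $w_k$ be the first such word, and output $(k,w_k)$. Then replace $\Omega$ by $\Omega\cap\Theta_k(w_k)$, and make $\I_i$ undefined for all $i\ge k$.
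\end{enumerate}

\begin{lemma}\label{lm: invariant}
At all times, every interval of every defined family $\I_i$ meets $\Omega$. In particular, Step~(1) can always be carried out, and $\Omega$ is never empty.
\end{lemma}

\begin{proof}
The set $\Omega$ is always a finite union of intervals, and Step~(1) preserves the property. When $k$ is served, the intervals of $\I_{k-1}$ meet the new set $\Omega$, by \eqref{eq: eligible}. Each interval of a family $\I_i$ with $i<k-1$ contains one of $\I_{k-1}$, and the other families become undefined.
\end{proof}

\begin{lemma}\label{lm: unserved}
If $k$ is never served, then $\limsup_n|W_k\cap\W_n|/|\W_n|\le1/k$.
\end{lemma}

\begin{proof}
Each index is served at most once. So there is a stage $j_0\ge k$ from which no index less than or equal to $k$ is served. After that stage, $\I_{k-1}$ and $\I_k$ do not change.

Fix $n$, and consider a stage $j>j_0$ such that all the words of $W_k\cap\W_n$ are enumerated within $j$ steps. By Lemma~\ref{lm: invariant}, we can choose a point $\theta_J\in J\cap\Omega$ for each $J\in\I_k$, where $\Omega$ has its value at the start of this stage. No word $w\in W_k\cap\W_n$ satisfies \eqref{eq: eligible}. So, for each such $w$, there is an interval $I\in\I_{k-1}$ such that $\Theta_k(w)$ contains none of the $m_k$ points $\theta_J$ with $J\subset I$.

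We apply Proposition~\ref{prop: generic} once for each $I$, and obtain
$$\frac{|W_k\cap\W_n|}{|\W_n|}\le\sum_{I\in\I_{k-1}}\Bigl(\frac{\kappa_k}{m_k}+\eta_n(I)\Bigr)=\frac1k+\sum_{I\in\I_{k-1}}\eta_n(I).$$
The points $\theta_J$ depend on $j$, and hence on $n$. The sequences $\eta_n(I)$, however, depend only on $S_k$ and on the final family $\I_k$, and they tend to 0.
\end{proof}

\begin{theorem}\label{thm: main}
The finitely presented group $G$ has a finitely generated subgroup $H$ with the following properties, for every generating family $S$ of $G$.
\begin{enumerate}
\item[(1)] Every c.e.\ set of words over $S$ that represent elements outside $H$ is negligible.
\item[(2)] The set of words over $S$ that represent elements of $H$ is negligible.
\end{enumerate}
Consequently, every partial algorithm for the membership problem of $H$ answers only on a negligible set.
\end{theorem}

\begin{proof}
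Let $E$ be the set of indices served by Algorithm $\mathcal{E}$, and let $v_k=v(w_k)$ for $k\in E$. The set of pairs $(k,v_k)$ is c.e. Let $E_0$ be a finite subset of $E$. Once all the indices in $E_0$ have been served, any $\theta$ in the non-empty set $\Omega$ belongs to $\Theta_k(w_k)$ for every $k\in E_0$. In view of \eqref{eq: admissible}, the hypothesis of Proposition~\ref{prop: fg} is satisfied. Let $N$ be the resulting submodule, and let
$$H=N^4\rtimes K=\{g\in G\mid v(g)\in N^4\}.$$
This is a proper subgroup of $G$. It is generated by $K$ and the vectors $(\varphi,0,0,0)$, where $\varphi$ runs over a finite generating set of $N$. Indeed, the elementary matrices produce $\varphi r$ in any coordinate, for every $r\in R_0$, and $\Z^2$ supplies the negative powers of $s$ and $t$. So $H$ is finitely generated.

A generating family $S$ of $G$ is also one of $\bar G$, and whether a word lies in $H$ depends only on its image in $\bar G$. Let $W$ be a c.e.\ set of words over $S$, none of which lies in $H$. There are infinitely many indices $k$ such that $(S_k,W_k)=(S,W)$. None of them is served, since otherwise $w_k$ would be a word of $W$ with $v(w_k)\in N^4$. By Lemma~\ref{lm: unserved}, $W$ is negligible. This proves (1).

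The set $Y$ of words that lie in $H$ is c.e., because $H$ is finitely generated and equality in $\bar G$ is decidable. Fix $g\in\bar G$ with $v(g)\notin N^4$. For each letter $a$, use Lemma~\ref{lm: ends} to choose a reduced word $u_a$ that starts with $a$ and represents $g$. Consider the words $wu_a$, where $w\in Y$ ends with $a$. They form a c.e.\ set of words outside $H$, which is negligible by (1). The map $w\mapsto wu_a$ is at most $d$-to-one, it preserves reducedness, and it increases lengths by a bounded amount. So $Y$ is negligible too, which proves (2).

Finally, a partial algorithm accepts a subset of $Y$, and it rejects a c.e.\ set of words outside $H$.
\end{proof}

The theorem allows arbitrary generating families, so it lifts to extensions of $G$.

\begin{corollary}\label{cor: hyperbolic}
There exist a hyperbolic group $\Gamma$, with a finite $C'(1/6)$ presentation, and a finitely generated subgroup of $\Gamma$ whose membership problem is absolutely undecidable with respect to every finite generating set of $\Gamma$.
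\end{corollary}

\begin{proof}
By the theorem of Rips \cite{Rips}, every finitely presented group is the quotient of a finitely presented $C'(1/6)$ group by a normal subgroup which is finitely generated as a group. Let $\Gamma\to G$ be such a quotient map. The preimage of $H$ is finitely generated. A finite generating set of $\Gamma$ is a generating family of $G$, and a word lies in the preimage of $H$ if and only if it represents an element of $H$ in $G$. Theorem~\ref{thm: main} gives the result.
\end{proof}

\begin{remark}
The proof gives no rate at which the densities tend to 0. Nor does it give a subgroup whose membership problem is decidable but exceeds a prescribed time bound on almost all inputs. It would be interesting to construct one.
\end{remark}

%%%%%%%%%%%%%%%%%%
\section{The uniform membership problem in free groups}\label{sec: free}

Let $F(A)$ be a free group of rank $r$. In the \emph{uniform membership problem}, we are given reduced words $w_0,w_1,\dots,w_k$, and we must decide whether $w_0\in\langle w_1,\dots,w_k\rangle$. Let $N=|w_1|+\dots+|w_k|$.

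The classical solution \cite{Stallings} starts with a bouquet of $k$ circuits labeled by $w_1,\dots,w_k$. It \emph{folds} edges with the same origin and the same label, in any order, for as long as this is possible. The result is the Stallings graph of the subgroup, and it remains to test whether $w_0$ labels a circuit at the root.

The expensive part is redirecting edges when vertices are merged. The observation below is that a vertex of large degree must have many edges with the same label. Folding these edges immediately pays for the redirection.

We use the RAM model. Each edge is stored as two opposite half-edges, with mutually inverse labels in $\tilde A$. Each half-edge points to its origin and to its opposite. For each letter of $\tilde A$, each vertex keeps a doubly linked list of the half-edges that leave it with that label, together with the length of this list.

\paragraph{Algorithm $\mathcal{F}$}
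Put all the vertices of the bouquet on a stack. As long as the stack is not empty, let $p$ be its top vertex and do the following.
\begin{enumerate}
\item[(1)] If $p$ has been discarded, or if all its lists have length at most 1, remove $p$ from the stack.
\item[(2)] Otherwise let $e_1,\dots,e_h$ be a longest list at $p$, and let $q_1,\dots,q_h$ be the end vertices of these half-edges. Delete $e_2,\dots,e_h$ and their opposites. Discard the $q_i$ and replace them by a single new vertex $q$, concatenating their lists and updating the origin of every half-edge in them. Make $q$ the root if one of the $q_i$ was the root. Put $q$ on top of the stack.
\end{enumerate}

\begin{theorem}\label{thm: folding}
Algorithm $\mathcal{F}$ computes the Stallings graph in time $\O(rN)$. In particular, in fixed rank, the uniform membership problem can be solved in worst case time $\O(N+|w_0|)$.
\end{theorem}

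\begin{proof}
Step~(2) performs $h-1$ folds. The only vertex at which it can create a list of length at least 2 is $q$. So every vertex with such a list is on the stack, and the final graph is completely folded.

Each execution of Step~(2) deletes $h-1\ge h/2$ edges. Hence the sum of the values of $h$ over all executions is at most $2N$. In particular there are $\O(N)$ executions of Step~(1), each of which costs $\O(r)$. The initialization costs $\O(rN)$.

An execution of Step~(2) costs $\O(rh+\deg q)$. Let $h'$ be the length of a longest list at $q$, so that $\deg q\le2rh'$. If $h'\le1$, then $\deg q\le2r$. If $h'\ge2$, the next iteration is an execution of Step~(2) at $q$, with $h=h'$. So the sum of the terms $\deg q$ is $\O(rN)$, and the bound follows. Reading $w_0$ in the folded graph takes time $\O(|w_0|)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BS} R.~Bieri and R.~Strebel. Valuations and finitely presented metabelian groups. \emph{Proc. London Math. Soc.}, 41:439--464, 1980.

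\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{CHM} M.~Cranston, P.~Hsu, and P.~March. Smoothness of the convex hull of planar Brownian motion. \emph{Ann. Probab.}, 17:144--150, 1989.

\bibitem{GMO} R.~Gilman, A.~Miasnikov, and D.~Osin. Exponentially generic subsets of groups. \emph{Illinois J. Math.}, 54:371--388, 2010.

\bibitem{Higman} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{KMSS1} I.~Kapovich, A.~Myasnikov, P.~Schupp, and V.~Shpilrain. Generic-case complexity, decision problems in group theory, and random walks. \emph{J. Algebra}, 264:665--694, 2003.

\bibitem{KMSS2} I.~Kapovich, A.~Myasnikov, P.~Schupp, and V.~Shpilrain. Average-case complexity and decision problems in group theory. \emph{Adv. Math.}, 190:343--359, 2005.

\bibitem{Kesten} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4:960--969, 1963.

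\bibitem{KM} S.~Krsti\'c and J.~McCool. Presenting $\GL_n(k\langle T\rangle)$. \emph{J. Pure Appl. Algebra}, 141:175--183, 1999.

\bibitem{Mihailova} K.~A. Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem{MO} A.~Myasnikov and D.~Osin. Algorithmically finite groups. \emph{J. Pure Appl. Algebra}, 215:2789--2796, 2011.

\bibitem{MR} A.~Myasnikov and A.~Rybalov. Generic complexity of undecidable problems. \emph{J. Symbolic Logic}, 73:656--673, 2008.

\bibitem{Post} E.~L. Post. Recursively enumerable sets of positive integers and their decision problems. \emph{Bull. Amer. Math. Soc.}, 50:284--316, 1944.

\bibitem{Rips} E.~Rips. Subgroups of small cancellation groups. \emph{Bull. London Math. Soc.}, 14:45--47, 1982.

\bibitem{RVW} M.~Roy, E.~Ventura, and P.~Weil. The central tree property and algorithmic problems on subgroups of free groups. arXiv preprint, 2023.

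\bibitem{Soare} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{Stallings} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71:551--565, 1983.

\bibitem{Touikan} N.~W.~M. Touikan. A fast algorithm for Stallings' folding process. \emph{Internat. J. Algebra Comput.}, 16:1031--1045, 2006.

\end{thebibliography}
}

\appendix
\section{Appendix}

\begin{fact}\label{fact: fp}
The group $G_0=\Phi_0^4\rtimes\St_4(R_0)$ is finitely presented.
\end{fact}

\begin{proof}
This is a standard type of computation with the Steinberg relations. We write $g^{g'}=g'^{-1}gg'$. Let $P$ be the group obtained from the finitely presented group $\St_4(R_0)$ by adding generators $u_{\y,i}$, for $\y\in\{\x,\z\}$ and $1\le i\le4$, and the following finitely many relations:
\begin{enumerate}
\item[(a)] the $u_{\y,i}$ commute with each other;
\item[(b)] $u_{\y,i}$ commutes with $e_{hl}(r)$ if $h\ne i$ and $r$ is 1 or one of the six generators of $R_0$;
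\item[(c)] $u_{\y,i}^{\,e_{ij}(1)}=u_{\y,i}u_{\y,j}$ for $i\ne j$.
\end{enumerate}
There is a morphism $P\to G_0$ which sends $u_{\y,i}$ to the vector with $\y$ in coordinate $i$ and 0 elsewhere. We construct its inverse.

Relation (b) extends to every $r\in R_0$, by additivity and by induction on the length of a product of generators. Indeed, $e_{hl}(rr')$ is a commutator of $e_{hj}(r)$ and $e_{jl}(r')$, and we can choose $j\notin\{h,i,l\}$.

Fix $\y$ and drop it from the notation. For $i\ne j$, define $u_{ij}(r)$ by $u_i^{e_{ij}(r)}=u_iu_{ij}(r)$. By (a) and (b), $u_{ij}(r)$ commutes with $u_{\y',h}$ for all $\y'$ and all $h\ne i$. For distinct $h,i,j$, conjugate $u_h$ by both sides of the relation
$$e_{hi}(1)\,e_{ij}(r)=e_{ij}(r)\,e_{hi}(1)\,e_{hj}(r).$$
This gives $u_hu_iu_{ij}(r)=u_hu_{hj}(r)u_i$, and so $u_{ij}(r)=u_{hj}(r)$. We may therefore write $u_j(r)$ for this element. By (c), $u_j(1)=u_j$.

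Choosing $i\notin\{h,j\}$ shows that $u_j(r)$ commutes with every $u_{\y',h}$. If $h\ne j$, choosing $i\notin\{h,j,l\}$ shows that $u_j(r)$ commutes with $e_{hl}(r')$, since both $u_i$ and $e_{ij}(r)$ do. Now $u_{\y',l}(r')$ is a commutator of $u_{\y',h}$ and $e_{hl}(r')$, where we can take $h\notin\{j,l\}$. So all the elements $u_{\y,j}(r)$ commute with each other.

Finally, conjugating $u_i$ by both sides of $e_{ij}(r+r')=e_{ij}(r)e_{ij}(r')$, and by both sides of \eqref{eq: steinberg}, gives
$$u_j(r+r')=u_j(r)\,u_j(r')\qquad\text{and}\qquad u_j(r)^{e_{jl}(r')}=u_j(r)\,u_l(rr').$$
Hence the map that sends $\y r$ in coordinate $j$ to $u_{\y,j}(r)$ defines an $\St_4(R_0)$-equivariant morphism $\Phi_0^4\to P$. It extends to a surjective morphism $G_0\to P$, and the composition $G_0\to P\to G_0$ is the identity. So $G_0$ is isomorphic to $P$.
\end{proof}

\end{document}
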